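\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Bourgain--Brezis--Mironescu results for thin domains:\\ all exponents, variable sections and radial kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the $\Gamma$-limit of $W^{s,p}$-Gagliardo seminorms on the thin domains obtained by shrinking $m$ of the variables of an open set by a factor $\e$. The result covers every $p\ge1$, every codimension $m$, every behaviour of $s=s_\e\in(0,1)$, and variable cross-sections. It follows from a theorem for arbitrary radial kernels, in which one measure on the set of interaction scales determines the limit and gives a necessary and sufficient condition for equi-coerciveness. We also prove a Poincar\'e inequality whose constant has the optimal order in $\e$ and $s$ jointly. For disconnected cross-sections we find a new {\em critical scaling} $1-s\sim\e^p$, at which dimension reduction fails and the branches of the domain are coupled by a non-local term.
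\end{abstract}

\section{Introduction}
We study non-local energies on thin domains of the form
$$
\Omega_\e=\{(x,\e t):(x,t)\in\Omega\},\qquad \Omega\subset\R^n\times\R^m=\R^d .
$$
These are films if $m=1$ and rods if $n=1$. We denote by $\omega$ the projection of $\Omega$ on $\R^n$, by $S_x=\{t:(x,t)\in\Omega\}$ the cross-sections, and by $h(x)=|S_x|$ their measure.

The local theory is classical. On a regular domain with connected sections, the energies $\e^{-m}\int_{\Omega_\e}|\nabla u|^p$ reduce to $\int_\omega h|\nabla u|^pdx$ (see \cite{HR,LDR}). If the sections are disconnected, the limit function may take different values on different components \cite{PR}.

The fractional counterparts of these energies are the Gagliardo seminorms
\begin{equation}\label{G}
G_{\e,s}(u)=\int_{\Omega_\e\times\Omega_\e}\frac{|u(X)-u(Y)|^p}{|X-Y|^{d+sp}}\,dX\,dY .
\end{equation}
Braides and Solci \cite{BS} considered $p=2$ and $\Omega=\omega\times(0,1)$. They proved that $(1-s)\e^{2s-3}G_{\e,s}$ is equi-coercive and $\Gamma$-converges to a multiple of the Dirichlet integral on $\omega$, however $\e\to0$ and $s\to1$. In the same setting Braides, Pinamonti and Solci \cite{BPS} treated the other values of $s$. They found a fractional limit for $s<\frac12$, a logarithmic scaling at $s=\frac12$, and a local limit for $s>\frac12$. The same three regimes appear in the work of Chen \cite{Chen} on the Dirichlet fractional Laplacian in thin planar sets. Ansini and Tribuzio \cite{AT} studied convolution-type energies with $p>1$ on flat films. Their integrands may be non-convex and inhomogeneous, but their kernels have a single interaction length, and their scaling does not cover \eqref{G} in general.

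\smallskip
In this paper we treat all $p\ge1$, all $s$ and all $m$, on domains with variable sections. The scaling is suggested by testing on a smooth function $u(x)$. The points at distance between $r$ and $r+dr$ from a typical point of $\Omega_\e$ fill a volume of order $\min\{\e,r\}^mr^{n-1}dr$. Hence $G_{\e,s}(u)$ should be of order
\begin{equation}\label{Lambda}
\Lambda=\Lambda(\e,s)=\frac{\e^{m+p(1-s)}}{p(1-s)}+\e^{2m}\int_\e^1r^{\beta-1}dr,\qquad \beta=p(1-s)-m .
\end{equation}
We prove that this is the correct scaling in all cases (Theorems \ref{fraccomp} and \ref{fracgamma}). If $s\to s_0\in[0,1]$, then, up to explicit constants, the $\Gamma$-limit of $\Lambda^{-1}G_{\e,s}$ is
$$
\begin{array}{ll}
\displaystyle\int_{\omega\times\omega}h(x)h(y)\frac{|u(x)-u(y)|^p}{|x-y|^{n+m+s_0p}}\,dx\,dy&\hbox{if }s_0<1-\frac mp,\\[10pt]
\displaystyle\int_\omega h^2|\nabla u|^pdx&\hbox{if }s_0=1-\frac mp,\\[10pt]
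\displaystyle\int_\omega\Big(\int_{S_x\times S_x}\frac{dt\,d\tau}{|t-\tau|^{m-p(1-s_0)}}\Big)|\nabla u|^pdx&\hbox{if }1-\frac mp<s_0<1,\\[10pt]
\displaystyle\int_\omega h|\nabla u|^pdx&\hbox{if }s_0=1 .
\end{array}
$$
For $p=2$ and $\Omega=\omega\times(0,1)$, the last line is the theorem of \cite{BS} and the others are the regimes of \cite{BPS}. In the third line the limit depends on the shape of the sections, through their Riesz energy. For $p=1$ the limit is always a weighted total variation. Moreover, on every Lipschitz domain the best Poincar\'e constant is of order $\Lambda^{-1}$, uniformly in $\e$ and $s$ (Theorem \ref{poincare}).

The proofs do not use the homogeneity of the kernel, except to control the behaviour near $\partial\Omega$. We therefore work with arbitrary radial kernels, as Bourgain, Brezis and Mironescu \cite{BBM} and Ponce \cite{Ponce1,Ponce2} did on a fixed domain. We associate to the kernels a measure $\nu$ that records the size of the interactions relative both to $1$ and to $\e$. This measure determines the $\Gamma$-limit (Theorem \ref{gamma}), and equi-coerciveness is equivalent to $\int r^{-p}d\nu=+\infty$ (Theorem \ref{comp}; for $n=1$ the kernels must be monotone). For sharp conditions on the kernels in the whole space we refer to \cite{DDP,GS}. The lower bound rests on a symmetrization in the thin variables, followed by the mollification argument used in \cite{Ponce1,BPS}.

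It is natural to ask whether the limit as $s\to1$ is independent of the relative speed of $s$ and $\e$ on all Lipschitz domains. This is false. If $1-s\gg\e^p$, the components of a section are forced to carry the same value. If $1-s=O(\e^p)$ they are not, and we compute the $\Gamma$-limit in this regime on every Lipschitz domain (Theorem \ref{critical}). Outside this regime our upper bound requires a geometric hypothesis, which holds for cylinders over Lipschitz domains and for all convex sets. Remark \ref{helix} shows that it cannot be replaced by Lipschitz regularity of $\Omega$. We do not treat non-radial kernels.

\section{Notation and preliminaries}
Throughout, $n,m\ge1$, $1\le p<\infty$, and $\Omega$ is a non-empty bounded open set. After a dilation we may and do assume that $\diam\Omega\le1$. The parameter $\e$ tends to $0$ along a sequence in $(0,1)$. We set $h=0$ outside $\omega$ and
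$$
\gamma_{k,p}=\int_{S^{k-1}}|\xi_1|^p\,d\xi .
$$
The unit ball of $\R^m$ is $B^m$, and $v_U$ is the mean of $v$ on $U$. Cubes are open with edges parallel to the axes, and are written $Q=q\times J$ with $q\subset\R^n$, $J\subset\R^m$. A {\em Lipschitz domain} is a bounded connected open set with Lipschitz boundary.

\subsection{Energies and dimension-reduction convergence}
A function $u$ on $\Omega_\e$ is identified with $v(x,t)=u(x,\e t)$ on $\Omega$. For $U\subset\Omega$ open and $Z=(z,\zeta)\in\R^n\times\R^m$ we set
$$
\Delta^U_v(Z)=\int_{U\cap(U-Z)}|v(X+Z)-v(X)|^pdX .
$$
Given Borel kernels $K_\e:(0,\infty)\to[0,\infty)$, we define
\begin{equation}\label{E}
E_\e(v;U)=\e^{2m}\int_{\R^d}K_\e(|(z,\e\zeta)|)\,\Delta^U_v(z,\zeta)\,dz\,d\zeta ,
\end{equation}
and omit $U$ if $U=\Omega$. Thus $E_\e(v)$ is the integral of $|u(X)-u(Y)|^pK_\e(|X-Y|)$ over $\Omega_\e\times\Omega_\e$. For $K_\e(r)=r^{-d-sp}$ we write $G_{\e,s}(v;U)$.

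\begin{definition}[dimension-reduction convergence]
For $u\in L^1_\loc(\omega)$ we write $v_\e\to u$ if $v_\e$ converges in $L^1_\loc(\Omega)$ to the function $(x,t)\mapsto u(x)$.
\end{definition}

This is the convergence used in \cite{BS}. Unless otherwise stated, $\Gamma$-limits refer to it. The following hypothesis is used only for the upper bound.

\medskip\noindent
{\bf(H)} {\em $\omega$ is a Lipschitz domain, and either $\inf_\omega h>0$ or $\Omega$ is convex. If $p=1$, then $h$ is also continuous in $\omega$.}

\medskip
If $a$ is a bounded, positive, lower semicontinuous function on $\omega$, we set $\int_\omega a|\nabla u|^p=+\infty$ unless $u\in W^{1,p}_\loc(\omega)$. For $p=1$, Sobolev spaces are always replaced by $BV$ spaces and $|\nabla u|\,dx$ by the measure $|Du|$. The resulting functional is lower semicontinuous in $L^1_\loc(\omega)$.

\subsection{Two facts on Lipschitz domains}
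The following results are used only in Section \ref{secfrac}.

\begin{lemma}[Boman chains, see \cite{Boj,IN}]\label{boman}
Let $\Omega$ be a Lipschitz domain. There exist $N>1$, a covering $\mathcal W$ of $\Omega$ by cubes contained in $\Omega$ with bounded overlap, and $Q_0\in\mathcal W$, with the following property. Each $Q\in\mathcal W$ is the last of a chain $Q_0,\dots,Q_k$ of distinct cubes of $\mathcal W$ such that $Q\subset NQ_i$ and $N|Q_i\cap Q_{i+1}|\ge\max\{|Q_i|,|Q_{i+1}|\}$. Moreover, for all numbers $g_Q\ge0$,
$$
\Big\|\sum_Qg_Q1_{NQ}\Big\|_{L^p}\le C\Big\|\sum_Qg_Q1_Q\Big\|_{L^p}.
$$
\end{lemma}

\begin{lemma}[Boas--Straube \cite{BoS}]\label{boas}
If $Q$ is a cube and $v\in W^{1,p}(Q)$, then
$$
\int_Q|v-v_Q|^p\le C(d,p)\int_Q\dist(X,\partial Q)^p|\nabla v|^p .
$$
\end{lemma}
By smooth approximation, the case $p=1$ extends to $BV(Q)$.

\section{Interaction scales and pointwise limits}
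In this section we write $E_\e$ as a superposition of energies with one interaction length each, and compute its limit on smooth functions. For $\lambda\in[0,\infty]$ and $\eta\in B^m$ let
$$
\theta=\theta(\lambda)=\min\{1,\lambda\},\qquad R=R_\lambda(\eta)=\Big(1-\frac{|\eta|^2}{\max\{1,\lambda\}^2}\Big)^{1/2}.
$$
Both are continuous in $\lambda$. Define
\begin{align}
e_{r,\lambda}(v)&=\frac1{r^p}\int_{B^m}\int_{S^{n-1}}R^{n-2}\,\Delta_v(rR\xi,\theta\eta)\,d\xi\,d\eta,\label{e}\\
d\nu_\e(r)&=\e^{2m}\,\theta(r/\e)^m\,r^{n+p-1}K_\e(r)\,dr\qquad\hbox{on }(0,1).\label{nu}
\end{align}
In \eqref{E} put $z=|z|\xi$ and $r=|(z,\e\zeta)|$, so that $dz=|z|^{n-2}r\,dr\,d\xi$ at fixed $\zeta$. Since $\diam\Omega\le1$, only $r<1$ and $|\zeta|<\theta(r/\e)$ contribute. With $\zeta=\theta\eta$ we have $|z|=rR$, and hence
\begin{equation}\label{decomp}
E_\e(v)=\int_0^1e_{r,r/\e}(v)\,d\nu_\e(r).
\end{equation}

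\begin{definition}[limit measure]
The kernels $K_\e$ have {\em limit measure} $\nu$ if the images of $\nu_\e$ under $r\mapsto(r,r/\e)$ converge weakly$^*$ to a finite measure $\nu$ on the compact space $[0,1]\times[0,\infty]$.
\end{definition}

If the masses of $\nu_\e$ are bounded, which is a normalization of the kernels, a limit measure exists along a subsequence. It is concentrated on $\{r=0\}\cup\{\lambda=\infty\}$. We regard its restriction to $\{r=0\}$ as a measure $\nu^0$ in $\lambda\in[0,\infty]$, and its restriction to $\{r>0\}$ as a measure $\nu^1$ in $r\in(0,1]$. Set
\begin{align*}
a_\lambda(x)&=\gamma_{n,p}\int_{B^m}R^{n+p-2}\,|S_x\cap(S_x-\theta\eta)|\,d\eta,\qquad a=\int a_\lambda\,d\nu^0(\lambda),\\
N_r(u)&=\frac1{r^p}\int_{S^{n-1}}\int_{\R^n}h(x)h(x+r\xi)|u(x+r\xi)-u(x)|^pdx\,d\xi .
\end{align*}
The limit functional is
\begin{equation}\label{F}
F(u)=\int_\omega a|\nabla u|^p+\int_{(0,1]}N_r(u)\,d\nu^1(r),
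\end{equation}
where the first term is omitted if $\nu^0=0$. Equivalently, $F=\int f_{r,\lambda}\,d\nu$, where $f_{0,\lambda}(u)=\int_\omega a_\lambda|\nabla u|^p$ and $f_{r,\infty}=N_r$ for $r>0$.

We record some properties of the weights. Parametrizing $S^{d-1}$ by $(R_0(\eta)\xi,\eta)$ gives $a_0=\gamma_{d,p}h$. For $\lambda>0$ we have
\begin{equation}\label{alambda}
a_\lambda(x)=\frac{\gamma_{n,p}}{\theta^m}\int_{\{t,\tau\in S_x:\,|t-\tau|<\lambda\}}\Big(1-\frac{|t-\tau|^2}{\lambda^2}\Big)^{\frac{n+p-2}2}dt\,d\tau ,
\end{equation}
and in particular $a_\infty=\gamma_{n,p}h^2$. Uniformly in $\lambda$,
\begin{equation}\label{abounds}
c\,h^2\le a_\lambda\le C\,h .
\end{equation}
For the first inequality, cover $S_x$ with $C\theta^{-m}$ disjoint cubes of diameter less than $\theta/2$ and use the Cauchy--Schwarz inequality in \eqref{alambda}. Since $\Omega$ is open, $h$, $a_\lambda$ and $a$ are lower semicontinuous by Fatou's lemma. Hence $F$ is lower semicontinuous in $L^1_\loc(\omega)$. If $h$ is continuous in $\omega$, the inequality $\liminf_{y\to x}1_{S_y}\ge1_{S_x}$ shows that $x\mapsto1_{S_x}$ is continuous in $L^1$, so that $a$ is continuous as well.

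\begin{lemma}\label{transfer}
Let $g_\e$ and $g$ be non-negative Borel functions such that $\liminf g_\e(r_\e)\ge g(r,\lambda)$ whenever $(r_\e,r_\e/\e)\to(r,\lambda)$. Then $\liminf\int g_\e\,d\nu_\e\ge\int g\,d\nu$. If the $g_\e$ are equibounded and $g_\e(r_\e)\to g(r,\lambda)$ along all such sequences, then the integrals converge.
\end{lemma}

\begin{proof}
The case $\nu=0$ is trivial. Otherwise normalize the measures. By Skorokhod's theorem \cite[Theorem 6.7]{Bil} they are the laws of almost surely converging random variables. Apply Fatou's lemma or dominated convergence.
\end{proof}

\begin{proposition}[pointwise limit]\label{pointwise}
If $u\in C^1_c(\R^n)$, then $E_\e(u)\le C\|\nabla u\|_\infty^p\,\nu_\e((0,1))$. If the kernels have limit measure $\nu$, then $E_\e(u)\to F(u)$.
\end{proposition}

\begin{proof}
We have $r^{-p}R^{n-2}\Delta_u(rR\xi,\theta\eta)\le|\Omega|\,\|\nabla u\|^p_\infty R^{n+p-2}$ and $R^{n+p-2}\le1$. This gives the bound, and allows us to use dominated convergence in \eqref{e}.

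Let $(r_\e,\lambda_\e)\to(r,\lambda)$ with $\lambda_\e=r_\e/\e$. The indicator function of $\Omega\cap(\Omega-Z)$ depends continuously on $Z$ in $L^1$. If $r=0$, the integrand in \eqref{e} therefore tends to
$$
R^{n+p-2}\int_\omega|\nabla u\cdot\xi|^p\,|S_x\cap(S_x-\theta\eta)|\,dx .
$$
If $r>0$, then $\lambda=\infty$ and $\theta=R=1$. The integrand tends to $r^{-p}\Delta_u(r\xi,\eta)$, and $\int_{B^m}|S_x\cap(S_y-\eta)|\,d\eta=h(x)h(y)$. In both cases $e_{r_\e,\lambda_\e}(u)\to f_{r,\lambda}(u)$, and Lemma \ref{transfer} applies.
\end{proof}

We now compute the limit measures of the Gagliardo kernels.

\begin{proposition}[scaling regimes]\label{regimes}
Let $s=s_\e\to s_0\in[0,1]$, let $\beta$ be as in \eqref{Lambda}, and let $\beta_0=p(1-s_0)-m$. Define $M_\e$ and $F_{s_0}$ as follows.

{\rm(i)} If $\beta_0>0$, then $M_\e=\e^{2m}$ and
$$
F_{s_0}(u)=\int_{\omega\times\omega}h(x)h(y)\frac{|u(x)-u(y)|^p}{|x-y|^{d+s_0p}}\,dx\,dy .
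$$

{\rm(ii)} If $\beta_0=0$, then $M_\e=\e^{2m}\int_\e^1r^{\beta-1}dr$ and $F_{s_0}(u)=\gamma_{n,p}\int_\omega h^2|\nabla u|^p$.

{\rm(iii)} If $\beta_0<0$ and $s_0<1$, then $M_\e=\e^{m+p(1-s)}$ and
$$
F_{s_0}(u)=\int_{\R^n}\frac{|z_1|^p\,dz}{(1+|z|^2)^{\frac{d+s_0p}2}}\ \int_\omega\Big(\int_{S_x\times S_x}|t-\tau|^{\beta_0}dt\,d\tau\Big)|\nabla u|^p .
$$

{\rm(iv)} If $s_0=1$, then $M_\e=\e^{m+p(1-s)}/(1-s)$ and $F_{s_0}(u)=\frac{\gamma_{d,p}}p\int_\omega h|\nabla u|^p$.

\noindent
Then the kernels $M_\e^{-1}r^{-d-sp}$ have a limit measure $\nu$, for which $F=F_{s_0}$ and $\int r^{-p}d\nu=+\infty$. Moreover, $\Lambda/M_\e$ has a finite positive limit.
\end{proposition}

\begin{proof}
In the variables $r\in(0,1)$ and $\lambda=r/\e$ we have
$$
M_\e\,d\nu_\e=\e^{2m}\theta^mr^{\beta-1}dr=\e^{m+p(1-s)}\theta^m\lambda^{\beta-1}d\lambda .
$$
The mass of $\nu_\e$ is thus $\Lambda/M_\e$, and the last claim follows once we find $\nu\neq0$.

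(i) The mass of $\{r<\e\}$ is $\e^\beta/(\beta+m)\to0$. Hence $\nu^0=0$ and $d\nu^1=r^{\beta_0-1}dr$. Polar coordinates give $F=F_{s_0}$. The integral of $r^{-p}$ diverges since $\beta_0<p$. In the remaining cases it diverges because $\nu^0\ne0$.

(ii) Let $L_\e=\int_\e^1r^{\beta-1}dr$ and $T>1$. Integrating only on $(\e,T\e)$ or on $(1/T,1)$ gives $L_\e\ge(1+o(1))\max\{1,\e^\beta\}\log T$. As $T$ is arbitrary, $\max\{1,\e^\beta\}=o(L_\e)$. The set $\{\lambda\le T\}\cup\{r\ge1/T\}$ has $\nu_\e$-measure at most $C_T\max\{1,\e^\beta\}/L_\e\to0$. Hence $\nu=\delta_{(0,\infty)}$.

(iii) Since $-m<\beta_0<0$, dominated convergence gives $\nu^1=0$ and $d\nu^0=\theta^m\lambda^{\beta_0-1}d\lambda$. Integrate \eqref{alambda} against $\nu^0$ and substitute $\lambda=|t-\tau|\sqrt{1+y^2}$. We obtain
$$
a(x)=\gamma_{n,p}\int_0^\infty\frac{y^{n+p-1}\,dy}{(1+y^2)^{\frac{d+s_0p}2}}\int_{S_x\times S_x}|t-\tau|^{\beta_0}dt\,d\tau .
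$$

(iv) For $\delta\in(0,1)$ the mass of $\{\lambda<\delta\}$ is $\delta^{p(1-s)}/p\to1/p$, and that of $\{\lambda>\delta\}$ is $O(1-s)$. Hence $\nu=\frac1p\delta_{(0,0)}$.
\end{proof}

\section{Compactness and $\Gamma$-limit for radial kernels}
In this section the kernels $K_\e$ have limit measure $\nu$.

\subsection{Discretization on cubes}
Let $Q=q\times J\subset\Omega$ be a cube. Divide $q$ into $2^{jn}$ congruent cubes $q'$, and let $P_jv$ be the function equal to the mean of $v$ on each column $q'\times J$. For $0<b\le\frac18$, $r\in(0,1)$ and $\theta=\theta(r/\e)$ set
$$
I_r(v;Q)=\frac1{r^{n+p}\theta^m}\int_{\{|z|<br,\ |\zeta|<b\theta\}}\Delta^Q_v(z,\zeta)\,dz\,d\zeta .
$$

\begin{lemma}\label{grid}
There is $C=C(Q,b,p)$ such that, if $\e\le2^{-j}$ and $r\in(0,1)$, then
$$
\|v-P_jv\|^p_{L^p(Q)}\le C\max\{2^{-j},r\}^p\,I_r(v;Q).
$$
\end{lemma}

\begin{proof}
Let first $r\le2^{-j}$. Divide each column into congruent cells, cutting the edges of $q'$ into $\lceil2d\,2^{-j}/(br)\rceil$ parts and those of $J$ into $\lceil2d/(b\theta)\rceil$ parts. Both numbers are at most $L=C2^{-j}/r$, because $1/\theta=\max\{1,\e/r\}$. Each cell has volume at least $cr^n\theta^m$. Two points in equal or adjacent cells differ by $(z,\zeta)$ with $|z|<br$ and $|\zeta|<b\theta$.

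The one-dimensional discrete Poincar\'e inequality, applied in each direction, gives in each column
$$
\sum_D|v_D-v_{q'\times J}|^p\le CL^p\sum_{D,D'\ \rm adjacent}|v_D-v_{D'}|^p ,
$$
where $D,D'$ denote cells. By Jensen's inequality, $|D||v_D-v_{D'}|^p$ is at most $|D|^{-1}\int_{D\times D'}|v(X)-v(Y)|^p$, and $\int_D|v-v_D|^p$ is bounded by the same expression with $D'=D$. Summing over cells and columns proves the claim.

If $r>2^{-j}$, choose $i<j$ with $2^{-i-1}<r\le2^{-i}$. Since $P_j$ is a contraction and $P_jP_i=P_i$, we have $\|v-P_jv\|_{L^p(Q)}\le2\|v-P_iv\|_{L^p(Q)}$, and the first case applies.
\end{proof}

\begin{lemma}\label{jumps}
Suppose that $n\ge2$ or that every $K_\e$ is non-increasing. For each cube $Q\subset\subset\Omega$ there exist $b,r_0,C>0$, independent of $\e$ and $v$, such that
$$
\int_0^{r_0}I_r(v;Q)\,d\nu_\e(r)\le C\,E_\e(v).
$$
\end{lemma}

\begin{proof}
Fix a cube $Q'$ with $Q\subset\subset Q'\subset\subset\Omega$. Choose $b\le\frac18$ and $r_0$ so small that translations with $|z|\le r_0$ and $|\zeta|\le b$ map $Q$ into $Q'$ and $Q'$ into $\Omega$. For two such translations,
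\begin{equation}\label{sub}
\Delta^Q_v(Z_1+Z_2)\le2^{p-1}\big(\Delta^{Q'}_v(Z_1)+\Delta_v^{Q'}(Z_2)\big),
\end{equation}
and the same holds with $Q',\Omega$ in place of $Q,Q'$. For $r<r_0$ let
$$
A_r=\Big\{\frac r4<|z|<\frac r2,\ |\zeta|<b\theta\Big\},\qquad I'_r=\frac1{r^{n+p}\theta^m}\int_{A_r}\Delta_v^{Q'}(Z)\,dZ .
$$
If $Z_1,Z_2$ are independent and uniformly distributed in $A_r$, then $Z_1+Z_2$ has density at least $cr^{-n}\theta^{-m}$ on $\{|z|<br,\,|\zeta|<b\theta\}$. Taking expectations in \eqref{sub} gives $I_r(v;Q)\le CI'_r$.

Let $K_\e$ be non-increasing. On $A_r$ we have $|(z,\e\zeta)|<r$ and $2|z|<r<4|z|$. Hence
$$
\int_0^{r_0}I'_r\,d\nu_\e=\e^{2m}\int_0^{r_0}K_\e(r)\int_{A_r}\Delta^{Q'}_v(Z)\,dZ\,\frac{dr}r\le\log2\;E_\e(v).
$$

Let now $n\ge2$. Take $Z_i=(rR_{r/\e}(\eta_i)\xi_i,\theta\eta_i)$, with $\eta_i$ uniform in $bB^m$ and $\xi_i$ uniform in $S^{n-1}$, all independent. The radii $R_i=R_{r/\e}(\eta_i)$ lie in $[0.99,1]$. The convolution of the uniform probability measures on the spheres of radii $R_1,R_2$ in $\R^n$ has density
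$$
c_n\frac{\big[((R_1+R_2)^2-|z|^2)(|z|^2-(R_1-R_2)^2)\big]^{\frac{n-3}2}}{(R_1R_2|z|)^{n-2}}
$$
on $|R_1-R_2|<|z|<R_1+R_2$. This is uniformly bounded from below on $\frac14\le|z|\le\frac12$. Conditioning on $\eta_1,\eta_2$, we see that $Z_1+Z_2$ has density at least $cr^{-n}\theta^{-m}$ on $A_r$. By \eqref{sub} for $Q'$ and $\Omega$ we get $I'_r\le Ce_{r,r/\e}(v)$, and we conclude by \eqref{decomp}.
\end{proof}

\subsection{Compactness and $\Gamma$-convergence}

\begin{theorem}[characterization of equi-coerciveness]\label{comp}
Let $\omega$ and all sections $S_x$ be connected. Suppose that $n\ge2$ or that every $K_\e$ is non-increasing. The following are equivalent.

{\rm(a)} $\int r^{-p}d\nu=+\infty$; that is, $\nu^0\ne0$ or $\int r^{-p}d\nu^1=+\infty$.

{\rm(b)} If $\sup_\e E_\e(v_\e)<+\infty$, then, up to subsequences and addition of constants, $v_\e$ converges in $L^p_\loc(\Omega)$ to a function of $x$ only.
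\end{theorem}

\begin{proof}
Assume (a), and let $Q\subset\subset\Omega$ be a cube. By Lemmas \ref{grid} and \ref{jumps}, for $\e\le2^{-j}$,
\begin{equation}\label{key}
\|v_\e-P_jv_\e\|^p_{L^p(Q)}\int_0^{r_0}\max\{2^{-j},r\}^{-p}d\nu_\e\le CE_\e(v_\e).
\end{equation}
The lower limit of the integral is at least $m_j=\int_{\{r<r_0\}}\max\{2^{-j},r\}^{-p}d\nu$. By (a) we have $m_0>0$ and $m_j\to\infty$. The case $j=0$ shows that $v_\e-(v_\e)_Q$ is bounded in $L^p(Q)$. Since $P_j$ has finite rank, \eqref{key} shows that this sequence is precompact. Any limit $v$ satisfies $P_jv\to v$, so it does not depend on $t$ in $Q$.

The set $\Omega$ is connected, because the projection onto $\omega$ is an open map with connected fibres. The means of $v_\e$ on two overlapping cubes differ by a bounded amount. Hence one sequence of constants works for all cubes, and a diagonal argument gives a limit $v$ in $L^p_\loc(\Omega)$ with $\nabla_tv=0$. As the sections are connected, $v=v(x)$.

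If (a) fails, then $F(u)\le C\|u\|_\infty^p$. Let $u_k=\sin(kx_1)$ in $\omega$. By Proposition \ref{pointwise}, $E_\e(u_{k_\e})$ is bounded if $k_\e\to\infty$ slowly enough. This sequence violates (b).
\end{proof}

\begin{remark}
For $n=1$ some assumption on the kernels is needed, as on a fixed interval \cite{BBM,Ponce2}. Let $r_\e=\sqrt\e$, and let $K_\e$ be the multiple of the indicator of $(r_\e,r_\e+r_\e^2)$ for which $\nu_\e$ has mass $1$. Then $\nu=\delta_{(0,\infty)}$, so (a) holds. Interacting pairs satisfy $||z|-r_\e|\le r_\e^2$. Hence $\sin(2\pi x/r_\e)$ has bounded energy, and (b) fails.
\end{remark}

\begin{proposition}[lower bound]\label{lower}
For any bounded open $\Omega$, if $v_\e\to u$ then $\liminf E_\e(v_\e)\ge F(u)$.
\end{proposition}

\begin{proof}
Truncations decrease $E_\e$, and $F$ is lower semicontinuous. We may thus assume that the $v_\e$ are equibounded, so that $v_\e\to u$ in $L^p(\Omega)$. By \eqref{decomp} and Lemma \ref{transfer} it is enough to prove that
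$$
\ell:=\liminf_{\e\to0}e_{r_\e,\lambda_\e}(v_\e)\ge f_{r,\lambda}(u)\qquad\hbox{if }(r_\e,\lambda_\e)=(r_\e,r_\e/\e)\to(r,\lambda).
$$
If $r>0$, this follows from Fatou's lemma, since $\Delta_{v_\e}(Z_\e)\to\Delta_u(Z)$ when $Z_\e\to Z$. Let $r=0$.

{\em Symmetrization.} For fixed $\zeta$, on $U_\zeta=\Omega\cap(\Omega-(0,\zeta))$ define
$$
w(x,t)=\tfrac12\big(v_\e(x,t)+v_\e(x,t+\zeta)\big).
$$
Then $\|w-u\|_{L^p(U_\zeta)}\le\|v_\e-u\|_{L^p(\Omega)}$, and
$$
w(x+z,t)-w(x,t)=\tfrac12\big[v_\e(x+z,t+\zeta)-v_\e(x,t)\big]+\tfrac12\big[v_\e(x+z,t)-v_\e(x,t+\zeta)\big].
$$
By convexity,
$$
\Delta^{U_\zeta}_w(z,0)\le\overline\Delta_\e(z,\zeta):=\tfrac12\big(\Delta_{v_\e}(z,\zeta)+\Delta_{v_\e}(z,-\zeta)\big).
$$
Since $R$ is even in $\eta$, we may replace $\Delta_{v_\e}$ by $\overline\Delta_\e$ in \eqref{e}.

{\em Mollification.} Let $\Omega^\sigma=\{X\in\Omega:\dist(X,\partial\Omega)>\sigma\}$. Define $U^\sigma_\zeta$ and $a^\sigma_\lambda$ with $\Omega^\sigma$ in place of $\Omega$. Let $w^\delta$ and $u^\delta$ be the convolutions in $x$ with a standard mollifier $\varphi_\delta$, where $\delta<\sigma/2$. For $|z|<\sigma/2$, Jensen's and Young's inequalities give
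\begin{align*}
\overline\Delta_\e(z,\zeta)^{1/p}&\ge\|w^\delta(\cdot+(z,0))-w^\delta\|_{L^p(U_\zeta^\sigma)}\\
&\ge\|u^\delta(\cdot+z)-u^\delta\|_{L^p(U^\sigma_\zeta)}-|z|\,\|\nabla\varphi_\delta\|_{L^1}\|v_\e-u\|_{L^p(\Omega)} .
\end{align*}
Take $z=r_\e R_{\lambda_\e}(\eta)\xi$ and $\zeta=\theta(\lambda_\e)\eta$, and divide by $r_\e$. The last term vanishes as $\e\to0$, and the first is treated as in Proposition \ref{pointwise}. Fatou's lemma in $(\xi,\eta)$ yields
$$
\ell\ge\int_\omega a^\sigma_\lambda|\nabla u^\delta|^pdx .
$$

{\em Conclusion.} Suppose that $\ell<\infty$. The weights $a_\lambda^\sigma$ are lower semicontinuous, have compact support in $\omega$, and increase pointwise to $a_\lambda$ as $\sigma\to0$. By \eqref{abounds} for $\Omega^\sigma$, they are bounded away from $0$ on any given compact subset of $\omega$ if $\sigma$ is small. Hence $u\in W^{1,p}_\loc(\omega)$. Letting $\delta\to0$ by lower semicontinuity, and then $\sigma\to0$ by monotone convergence, we obtain $\ell\ge\int_\omega a_\lambda|\nabla u|^p$.
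\end{proof}

\begin{theorem}[$\Gamma$-limit for radial kernels]\label{gamma}
Assume {\rm(H)}, and let the kernels $K_\e$ have limit measure $\nu$. Then $E_\e$ $\Gamma$-converges to the functional $F$ in \eqref{F}. If $u\in L^p(\Omega)$, recovery sequences can be chosen to converge in $L^p(\Omega)$.
\end{theorem}

\begin{proof}
Let $F(u)<\infty$. By truncation we may assume that $u$ is bounded. In view of Propositions \ref{pointwise} and \ref{lower} and a diagonal argument, it suffices to find $u_\delta\in C_c^\infty(\R^n)$ with $u_\delta\to u$ in $L^p(\omega)$ and $\limsup F(u_\delta)\le F(u)$.

We first claim that there are finitely many balls $V_i$ covering $\overline\omega$, and balls $B_i\subset\R^n$, such that for $x\in V_i\cap\omega$, $y\in B_i$ and $\delta$ small
\begin{equation}\label{cone}
x+\delta y\in\omega,\qquad h(x)\le Ch(x+\delta y),\qquad a(x)\le Ca(x+\delta y).
\end{equation}
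If $\inf_\omega h>0$, this follows from the cone property of $\omega$ and \eqref{abounds}. If $\Omega$ is convex, fix a ball $B((\bar x,\bar t),2\sigma)\subset\Omega$. For $x_i\in\overline\omega$ take $V_i=B(x_i,\sigma)$ and $B_i=B(\bar x-x_i,\sigma)$. Then $(x+y,\bar t)\in\Omega$, so that $S_{x+\delta y}\supset(1-\delta)S_x+\delta\bar t$. Since the integrand in \eqref{alambda} is non-increasing in $|t-\tau|$, this gives \eqref{cone} with $C=(1-\delta)^{-2m}$.

Choose non-negative $\chi_i\in C^\infty_c(V_i)$ with $\sum\chi_i=1$ on $\overline\omega$, and probability densities $\varphi_i\in C_c^\infty(B_i)$. Extend $u$ and $a$ by $0$ outside $\omega$, and set
$$
u_{i,\delta}(x)=\int u(x+\delta y)\varphi_i(y)\,dy,\qquad u_\delta=\sum_i\chi_iu_{i,\delta}.
$$
These functions are equibounded and converge to $u$ in $L^p(\omega)$.

If $\nu^0\ne0$, write $\nabla u_\delta=\sum\chi_i\nabla u_{i,\delta}+\sum(u_{i,\delta}-u)\nabla\chi_i$ in $\omega$. The second sum tends to $0$ in $L^p(\omega)$. For the first, Jensen's inequality gives
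$$
\int_\omega a\Big|\sum_i\chi_i\nabla u_{i,\delta}\Big|^p\le\sum_i\int_\omega\Big(\int(a\chi_i)(x-\delta y)\varphi_i(y)\,dy\Big)|\nabla u|^p .
$$
By \eqref{cone} the inner integral is at most $Ca(x)$. It tends to $(a\chi_i)(x)$ almost everywhere, and everywhere if $p=1$, since $a$ is then continuous. By dominated convergence, $\limsup\int_\omega a|\nabla u_\delta|^p\le\int_\omega a|\nabla u|^p$.

As for the non-local term, $N_r(u_\delta)\to N_r(u)$ for each $r>0$. For $x,x+z\in\omega$ we have
$$
|u_\delta(x+z)-u_\delta(x)|\le\sum_i\chi_i(x)|u_{i,\delta}(x+z)-u_{i,\delta}(x)|+C|z| .
$$
If $|z|$ is small and $\chi_i(x)\ne0$, then both $x$ and $x+z$ belong to $V_i$. Jensen's inequality and \eqref{cone} then give $N_r(u_\delta)\le C(1+N_r(u))$ for small $r$, uniformly in $\delta$. For the other values of $r$ this bound is trivial. We conclude by dominated convergence with respect to $\nu^1$.
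\end{proof}

\section{Gagliardo seminorms on thin domains}\label{secfrac}
We now return to the energies $G_{\e,s}$, with $\Lambda$ as in \eqref{Lambda}.

\subsection{Poincar\'e inequality, compactness and $\Gamma$-limits}
For the kernel $\Lambda^{-1}r^{-d-sp}$, $\nu_\e$ is a probability measure. Let $Q\subset\Omega$ be any cube, and take $b=\frac18$. The increments appearing in $I_r$ satisfy $|(z,\e\zeta)|<r$, and $\int_\varrho^\infty r^{-d-sp-1}dr\le\varrho^{-d-sp}$. Hence $\int_0^1I_r(v;Q)\,d\nu_\e\le\Lambda^{-1}G_{\e,s}(v;Q)$, and Lemma \ref{grid} gives
\begin{equation}\label{keyfrac}
\|v-P_jv\|^p_{L^p(Q)}\int_0^1\max\{2^{-j},r\}^{-p}d\nu_\e\le C_Q\,\Lambda^{-1}G_{\e,s}(v;Q)\qquad\hbox{if }\e\le2^{-j}.
\end{equation}
Passing to a subsequence with $s_\e\to s_0$, using Proposition \ref{regimes}, and arguing as after \eqref{key}, we obtain the following property.

\medskip\noindent
$(*)$ {\em If $G_{\e,s_\e}(v_\e;Q)\le C\Lambda$, then $v_\e-(v_\e)_Q$ is precompact in $L^p(Q)$, and its limits do not depend on $t$.}

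\begin{theorem}[optimal Poincar\'e inequality]\label{poincare}
Let $\Omega$ be a Lipschitz domain. There is $C=C(\Omega,p)$ such that, for all $\e,s\in(0,1)$,
$$
\frac1C\,\Lambda(\e,s)\le\inf_{v\ \rm non\ constant}\frac{G_{\e,s}(v)}{\|v-v_\Omega\|^p_{L^p(\Omega)}}\le C\,\Lambda(\e,s).
$$
If $\inf s_\e>0$ and $G_{\e,s_\e}(v_\e)\le C\Lambda$, then $v_\e-(v_\e)_\Omega$ is precompact in $L^p(\Omega)$.
\end{theorem}

\begin{proof}
The upper bound follows by testing with $v=x_1$ and using Proposition \ref{pointwise}. For the lower bound, apply \eqref{keyfrac} with $j=0$ to a cube of diameter $1$ and rescale. We get, with $C$ independent of $Q$,
$$
\|v-v_Q\|^p_{L^p(Q)}\le C(\diam Q)^{sp}\,\Lambda^{-1}G_{\e,s}(v;Q).
$$
Let $\mathcal W$ be as in Lemma \ref{boman}, and let $g_Q=|Q|^{-1/p}\|v-v_Q\|_{L^p(Q)}$. Consecutive cubes of a chain satisfy $|v_{Q_i}-v_{Q_{i+1}}|\le C(g_{Q_i}+g_{Q_{i+1}})$. Therefore
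$$
|v-v_{Q_0}|\le\sum_{Q\in\mathcal W}\big(|v-v_Q|1_Q+Cg_Q1_{NQ}\big)\qquad\hbox{in }\Omega .
$$
By Lemma \ref{boman} and the bounded overlap, the cubes of diameter at most $\delta$ contribute a function whose $L^p$ norm is at most $C\delta^s(\Lambda^{-1}G_{\e,s}(v))^{1/p}$. The choice $\delta=1$ proves the inequality.

For the last claim, this contribution is uniformly small as $\delta\to0$. The remaining cubes are finitely many, and $(*)$ applies to each of them. Hence $|v_\e-(v_\e)_{Q_0}|^p$ is equi-integrable. By $(*)$ and a diagonal argument, a subsequence of $v_\e-(v_\e)_{Q_0}$ converges almost everywhere, and Vitali's theorem concludes the proof.
\end{proof}

\begin{theorem}[fractional dimension-reduction compactness]\label{fraccomp}
Let $\omega$ be connected and $s_\e\in(0,1)$. Suppose that all sections are connected, or that $(1-s_\e)/\e^p\to+\infty$. If $G_{\e,s_\e}(v_\e)\le C\Lambda$, then, up to subsequences and addition of constants, $v_\e$ converges in $L^p_\loc(\Omega)$ to a function of $x$ only. The convergence holds in $L^p(\Omega)$ if $\Omega$ is a Lipschitz domain and $\inf s_\e>0$, or if $\Omega=\omega\times S$ is a product of Lipschitz domains.
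\end{theorem}

\begin{proof}
For connected sections the first claim follows from Theorem \ref{comp} and Proposition \ref{regimes}. In the other case, let $Q=q\times J$ and $Q'=q\times J'$ be cubes in $\Omega$ with the same base. Divide $q$ into congruent cubes $q_i$ with side comparable to $\e$. The kernel is at least $c\,\e^{-d-sp}$ on pairs in $(q_i\times J)\times(q_i\times J')$. By Jensen's inequality,
$$
G_{\e,s}(v)\ge c_q\,\e^{m-sp}\sum_i|q_i|\,|v_{q_i\times J}-v_{q_i\times J'}|^p\ge c_q\,\e^{m-sp}|q|\,|v_Q-v_{Q'}|^p .
$$
On the other hand,
$$
\e^{sp-m}\Lambda=\frac{\e^p}{p(1-s)}+\int_\e^1\Big(\frac\e r\Big)^{m+sp}r^{p-1}dr\le\frac{\e^p}{1-s}+\e|\log\e|\to0 .
$$
Hence $(v_\e)_Q-(v_\e)_{Q'}\to0$. Two cubes whose bases overlap contain subcubes with a common base. Since $\omega$ is connected, $(*)$ gives convergence on all cubes, with one sequence of constants. The limit is independent of $t$ on each cube and has equal means on cubes with the same base. It is therefore a function of $x$ only.

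The first case of global convergence follows from Theorem \ref{poincare}. A product of Lipschitz domains is a finite union of sets $\Psi(Q)$, with $Q$ a cube and $\Psi(x,t)=(\psi_1(x),\psi_2(t))$ bi-Lipschitz. We have $G_{\e,s}(v\circ\Psi;Q)\le CG_{\e,s}(v)$ uniformly in $\e$ and $s$. Thus $(*)$ gives precompactness in $L^p(\Psi(Q))$ up to constants, and the local convergence keeps these constants bounded.
\end{proof}

\begin{theorem}[$\Gamma$-limit of Gagliardo seminorms]\label{fracgamma}
Assume {\rm(H)}. Let $1\le p<\infty$ and $s_\e\to s_0\in[0,1]$, at any speed. With $M_\e$ and $F_{s_0}$ as in Proposition {\rm\ref{regimes}},
$$
\Gamma\hbox{-}\lim_{\e\to0}\frac1{M_\e}G_{\e,s_\e}=F_{s_0}.
$$
\end{theorem}

\begin{proof}
Combine Theorem \ref{gamma} and Proposition \ref{regimes}.
\end{proof}

\begin{remark}
For $p=2$ the constant in case (iv) is $\mathcal H^{d-1}(S^{d-1})/(2d)$, as in \cite{BS}. For $p=2$, $m=1$ and $s=\frac12$ we have $M_\e=\e^2|\log\e|$, and the constant is $\mathcal H^{d-2}(S^{d-2})/(d-1)$. This is twice the value displayed in the introduction of \cite{BPS}. It can be checked for $d=2$ and $u=x$ from $\int_{-1}^1z^2(z^2+\e^2\zeta^2)^{-3/2}dz\sim2|\log\e|$.
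\end{remark}

\begin{remark}\label{helix}
In Theorem \ref{fracgamma} it is not enough that $\Omega$ be a Lipschitz domain with connected sections. Let $n=2$, $m=1$, $p>1$, and fix $s\in(1-\frac1p,1)$. Let $\vartheta(x)$ be the polar angle and, up to a dilation, let
$$
\Omega=\{(x,t):1<|x|<2,\ 0<\vartheta(x)<2\pi,\ \vartheta(x)<t<\vartheta(x)+1\}.
$$
Then $\omega$ is a cut annulus and $F_s(\vartheta)<\infty$. However, the $\Gamma$-limit at $\vartheta$ is $+\infty$.

Indeed, $\Omega$ contains two boxes $q^\pm\times J^\pm$, where $q^\pm$ are the halves of a square $q$ bisected by the cut and $|J^+|=|J^-|$. Translating one of them in $t$, we form a box $q\times J$. This changes distances in $\Omega_\e$ by at most $C\e$. Hence $M_\e^{-1}G_{\e,s}$ is bounded below by a multiple of the energy on $q\times J$ with kernel $M_\e^{-1}r^{-d-sp}1_{\{r>\e\}}$. For this kernel $\nu^0\ne0$. Since $\vartheta\notin W^{1,p}_\loc(q)$, the claim follows from Proposition \ref{lower}, after truncation.
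\end{remark}

\subsection{The critical regime for disconnected sections}
It remains to study the case $1-s=O(\e^p)$, which Theorem \ref{fraccomp} leaves open if the sections are disconnected. Hypothesis (H) is not needed here.

\begin{theorem}[critical scaling $1-s\sim\e^p$]\label{critical}
Let $\Omega$ be a Lipschitz domain and let $(1-s_\e)/\e^p\to\kappa\in[0,\infty)$. Then the functionals
$$
H_\e=(1-s_\e)\,\e^{-m-p(1-s_\e)}G_{\e,s_\e}
$$
are equi-coercive in $L^p(\Omega)$ up to addition of constants. Their $\Gamma$-limit in $L^p(\Omega)$ is finite exactly on the functions $v\in W^{1,p}(\Omega)$ with $\nabla_tv=0$, where it equals
$$
\frac{\gamma_{d,p}}p\int_\Omega|\nabla v|^p+\kappa\,c_*\int_\omega\int_{S_x\times S_x}\frac{|v(x,t)-v(x,\tau)|^p}{|t-\tau|^{m+p}}\,dt\,d\tau\,dx ,
$$
with $c_*=\int_{\R^n}(1+|z|^2)^{-(d+p)/2}dz$.
\end{theorem}

\begin{proof}
Since $s\to1$, equi-coerciveness follows from Theorem \ref{poincare} and Proposition \ref{regimes}. Let $\kappa_\e=(1-s)/\e^p$. Replacing $z$ by $\e z$ in \eqref{E} gives
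$$
H_\e(v)=\kappa_\e\int_{\R^d}\frac{\Delta_v(\e z,\zeta)}{|(z,\zeta)|^{d+sp}}\,dz\,d\zeta .
$$
The second term of the claimed limit is $\kappa V(v)$, where
$$
V(v)=\int_{\R^d}\frac{\Delta_v(0,\zeta)}{|(z,\zeta)|^{d+p}}\,dz\,d\zeta .
$$
For small $\delta>0$ split $H_\e=H_\e^{<\delta}+H_\e^{\ge\delta}$ and $V=V^{<\delta}+V^{\ge\delta}$, according to the size of $|(z,\zeta)|$. If $v_\e\to v$ in $L^p(\Omega)$, then $\Delta_{v_\e}(\e z,\zeta)\to\Delta_v(0,\zeta)$ boundedly. By dominated convergence,
\begin{equation}\label{far}
H_\e^{\ge\delta}(v_\e)\to\kappa V^{\ge\delta}(v)<\infty .
\end{equation}

{\em Lower bound.} Let $v_\e\to v$ with $H_\e(v_\e)$ bounded. By $(*)$, $v$ is independent of $t$ in each cube. The functional $H_\e^{<\delta}$ has the form \eqref{E}, and its limit measure is still $\frac1p\delta_{(0,0)}$. Applying Proposition \ref{lower} on finitely many disjoint cubes $Q_i\subset\Omega$, we obtain $v\in W^{1,p}_\loc(\Omega)$ and
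$$
\liminf_{\e\to0}H_\e^{<\delta}(v_\e)\ge\frac{\gamma_{d,p}}p\sum_i\int_{Q_i}|\nabla v|^p .
$$
We exhaust $\Omega$ with the cubes of a dyadic grid; if $p=1$, we choose one whose faces are not charged by $|Dv|$. Adding \eqref{far} and letting $\delta\to0$ gives the lower bound.

{\em Upper bound.} Let $v\in W^{1,p}(\Omega)$ with $\nabla_tv=0$. We show that $v_\e=v$ is a recovery sequence. Write $D(X)=\dist(X,\partial\Omega)$ and $Z=(\e z,\zeta)$, so that $|Z|\le|(z,\zeta)|$.

If $D(X)>|Z|$, the segment from $X$ to $X+Z$ lies in $\Omega$. Since $\nabla_tv=0$, these points contribute at most $\e^p\int_\Omega|\nabla_xv\cdot z|^p$ to $\Delta_v(Z)$. In polar coordinates, their contribution to $H_\e^{<\delta}(v)$ is at most
$$
(1-s)\,\gamma_{d,p}\int_0^\delta\varrho^{p(1-s)-1}d\varrho\int_\Omega|\nabla v|^p\le\frac{\gamma_{d,p}}p\int_\Omega|\nabla v|^p .
$$

For the other points, let $\varrho/2\le|(z,\zeta)|<\varrho\le\delta$. Cover $\{D\le\varrho\}$ with balls $B(X_i,2\varrho)$, where the $X_i\in\partial\Omega$ are $\varrho$-separated. Each $B(X_i,3\varrho)\cap\Omega$ is contained in a set $U_i\subset B(X_i,C\varrho)\cap\Omega$ that is uniformly bi-Lipschitz equivalent to a cube of side $\varrho$. On $U_i$ we have $\dist(\cdot,\partial U_i)\le D$. Lemma \ref{boas} then gives constants $c_i$ such that
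$$
\int_{\Omega\cap(\Omega-Z)\cap\{D\le\varrho\}}|v(X+Z)-v(X)|^p\le2^p\sum_i\int_{U_i}|v-c_i|^p\le C\int_{\{D<C\varrho\}}D^p|\nabla v|^p .
$$
The integral of $|(z,\zeta)|^{-d-sp}$ over this shell is at most $C\varrho^{-p}$. Summing over $\varrho=2^{-k}\delta$, $k\ge0$, we have $\sum_\varrho\varrho^{-p}D^p1_{\{D<C\varrho\}}\le C1_{\{D<C\delta\}}$. Altogether,
$$
H_\e^{<\delta}(v)\le\frac{\gamma_{d,p}}p\int_\Omega|\nabla v|^p+C\kappa_\e\int_{\Omega\cap\{D<C\delta\}}|\nabla v|^p .
$$
The same computation with $Z=(0,\zeta)$ shows that $V^{<\delta}(v)<\infty$, so that $V(v)$ is finite. We conclude by \eqref{far}, letting $\e\to0$ and then $\delta\to0$.
\end{proof}

\begin{remark}
The second term of the limit only involves pairs in different components of $S_x$. For $\kappa=0$ and $p=2$ we recover, up to a constant, the local limit of \cite{PR}.

The theorem shows that the condition $(1-s)/\e^p\to\infty$ in Theorem \ref{fraccomp} is sharp. Up to a dilation, take $\Omega=((0,2)\times(0,3))\setminus([1,2)\times[1,2])$ and $v=(x-1)_+1_{\{t>2\}}$. Then $H_\e(v)$ is bounded whenever $1-s=O(\e^p)$, although $v$ is not a function of $x$ only.
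\end{remark}

\end{document}
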